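\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sub}{\textnormal{Sub}}
\newcommand{\rk}{\textnormal{rk}}
\newcommand{\CB}{\textnormal{CB}}
\newcommand{\sat}{\widetilde}
\newcommand{\spe}{\rightsquigarrow}

\begin{document}

\title[The space of submodules]{The space of submodules of a module over a finitely generated commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C05; Secondary 06E15, 11U05, 13E10, 20F16}

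\begin{abstract}
For every countable module over a finitely generated commutative ring, we determine the perfect kernel of the space of submodules and the Cantor--Bendixson rank of each point. The answer involves finitely many rigid formal curves in the support of a Matlis dual. When none of them is singular, we identify the space up to homeomorphism. Singular ones make the topology depend on rational points of algebraic varieties, to the extent that one of its numerical invariants is not computable. We deduce a description of the perfect kernel of the space of subgroups of every finitely generated metabelian group.
\end{abstract}
\maketitle

\section{Introduction}

Rings are commutative with unit and, except in \S\ref{s_noeth}, $A$ denotes a {\bf finitely generated} ring. The submodules of an $A$-module $M$ form a closed subset $\Sub(M)$ of $2^M$. If $M$ is countable, this is a compact, metrizable, totally disconnected space, and one would like to know which one.

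The answer is known when $M$ is finitely generated (Cornulier \cite{Co09}) and when $A=\Z$ (Cornulier, Guyot and Pitsch \cite{CGP}). In \cite{Co19}, Cornulier characterized the modules for which $\Sub(M)$ is countable. He presented this as a first step towards describing the topology for arbitrary modules over finitely generated rings, which is the problem we address here.

Let $X$ be a compact metrizable space. Its {\em perfect kernel} $\KK(X)$ consists of the points with no countable neighbourhood. Every other point $x$ has a Cantor--Bendixson rank $\rk(x)$, isolated points having rank $0$, and we put $\CB(X)=\sup(\rk(x)+1)$. When isolated points are dense, the {\em extended rank} of any $x\in X$ is
\[\rho(x)=\min_{\Omega}\ \sup\{\rk(y):y\in\Omega\smallsetminus\KK(X)\},\]
where $\Omega$ ranges over neighbourhoods of $x$. It agrees with $\rk$ outside $\KK(X)$.

A {\em lattice} in $M$ is a finitely generated submodule $L$ such that $M/L$ is artinian, and $M$ is {\em minimax} if it has one. If $M$ is countable and not minimax, then $\Sub(M)$ has no isolated point \cite[Corollary 3.5]{Co19}, so it is a Cantor set. We therefore fix a minimax module $M$ and a lattice $L$.

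The Pontryagin dual $V$ of $M/L$ is a finitely generated module over a finite product $R$ of completed local rings of $A$. Let $J$ be the Jacobson radical of $R$. We call {\em branch} a prime ideal $\PP$ of $R$ with $\dim R/\PP=1$.

\begin{defn}
A branch $\PP$ in the support of $V$ is
\begin{itemize}
\item {\em rigid} if $V_\PP$ is cyclic and, for some $k$, no other branch $\PP'$ in the support satisfies $\PP'+J^k=\PP+J^k$;
\item {\em uniserial} if $V_\PP$ has finite length and its submodules form a chain (such a branch is rigid);
\item {\em singular} if it is rigid and not uniserial.
\end{itemize}
The {\em capacity} $c_\PP$ is the length of $V_\PP$ if $\PP$ is uniserial, $1$ if $\PP$ is singular, and $0$ for every other branch.
\end{defn}

We will see that only finitely many branches are rigid. For a submodule $N$ of $M$, let $N^\perp\subset V$ be the annihilator of $(N+L)/L$. Let $\sat N$ be the {\em saturation} of $N$, namely the set of $x\in M$ such that $(Ax+N)/N$ is finite. Define the family $m(N)=(m_\PP(N))$ by
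\[m_\PP(N)=\max\{j\le c_\PP:\ N^\perp_\PP\subset\PP^jV_\PP+\sat N^\perp_\PP\}.\]
For a family $n=(n_\PP)$ with $0\le n_\PP\le c_\PP$, put $|n|=\sum n_\PP$. Let $S_n$ be the smallest saturated submodule $S$ such that $S^\perp_\PP\subset\PP^{n_\PP+1}V_\PP$ for every non-uniserial branch $\PP$ (Lemma \ref{Sn}). Finally, $\ell'$ denotes the ordinal-valued reduced length of \cite{Co09}, recalled in \S\ref{s_sat}. Here is our main result.

\begin{thm}\label{main}
Let $M$ be a minimax $A$-module and $N$ a submodule.
\begin{enumerate}
\item\label{m1} $N$ lies outside the perfect kernel of $\Sub(M)$ if and only if every non-uniserial branch $\PP$ satisfies
\begin{equation}\tag{$*_\PP$}
N^\perp_\PP=\PP^jV_\PP\quad\text{and}\quad\sat N^\perp_\PP\subset\PP^{j+1}V_\PP\quad\text{for some }j\le c_\PP.
\end{equation}
\item\label{m2} In this case, $\rk(N)=\ell'(M/N)+|m(N)|$.
\item\label{m3} In all cases, $\displaystyle\rho(N)=\max_{n\le m(N)}\big(\ell'(M/(N+S_n))+|n|\big)$.
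\end{enumerate}
In particular, $\CB(\Sub(M))=\alpha+1$, where
\[\alpha=\max_{n\le c}\big(\ell'(M/S_n)+|n|\big),\]
and $\alpha<\omega^d$ if $A$ has Krull dimension $d\ge1$.
\end{thm}

Let $D_\alpha$ be the countable compact space with a single point of maximal rank $\alpha$. Let $W$ be the compact metrizable space consisting of a Cantor set and a dense countable set of isolated points.

\begin{thm}\label{homeo}
Let $M$ be a minimax $A$-module with no singular branch, so that $\alpha=\ell'(M/S_0)+|c|$.
\begin{enumerate}
\item If every branch in the support of $V$ is uniserial, then $\Sub(M)$ is homeomorphic to $D_\alpha\times\{1,\dots,k\}$, where $k$ is the number of submodules of finite index in $\sat 0$.
\item Otherwise, $\Sub(M)$ is homeomorphic to $D_\alpha\times W$.
\end{enumerate}
No module has a singular branch if $A$ is a normal domain of Krull dimension $\le2$, or is reduced of Krull dimension $\le 1$.
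\end{thm}

Thus the classification is complete for all countable modules over rings such as $\Z[t^{\pm1}]$ and $\mathbf{F}_p[x,y]$. For $A=\Z$ we recover that of \cite{CGP}.

Singular branches have no counterpart in \cite{Co09,CGP}, and they bring in arithmetic. The simplest instance is the following.

\begin{prop}\label{cone}
Let $p$ be an odd prime and $d$ an integer prime to $p$. Let $M$ be the Pontryagin dual of $\Z_p[\![x,y]\!]/(x^2-dy^2)$, viewed as a $\Z[x,y]$-module. Then $\CB(\Sub(M))$ is $1$ if $d$ is a square modulo $p$, and $2$ otherwise.
\end{prop}

In the presence of singular branches we do not list the homeomorphism types. Theorem \ref{main} still describes the pair $(\KK,\rho)$, which together with the scattered part determines the space, by a theorem of Pierce \cite{Pi}. The next result shows that this cannot be turned into an effective list. If $\rho$ has a finite maximum $\alpha\ge2$ on $X$, define a topological invariant by
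\[\nu(X)=\CB\big(\{x\in\KK(X):\rho(x)=\alpha-2\}\big).\]

\begin{thm}\label{h10}
Let $\mathbf{k}$ be $\mathbf{Q}$ or $\mathbf{F}_p(u)$. From a finite system of polynomial equations over $\mathbf{k}$, one can effectively construct an integer $s$, a finitely generated ring $A$ of Krull dimension $1$ and a minimax $A$-module $M$, such that the system has a solution in $\mathbf{k}$ if and only if $\nu(\Sub(M))=2s$.
\end{thm}

For odd $p$, Pheidas \cite{Ph} proved that no algorithm decides whether such a system over $\mathbf{F}_p(u)$ has a solution. So no algorithm computes $\nu(\Sub(M))$ on this family of modules.

Modules that are not finitely generated arise naturally in the space $\Sub(G)\subset 2^G$ of subgroups of a metabelian group $G$. Its perfect kernel was known for particular families, such as lamplighter groups \cite{BGK} and solvable Baumslag--Solitar groups (see \cite{CGLS}). The smaller space of normal subgroups is studied in \cite{Co11}.

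\begin{cor}\label{metab}
Let $G$ be a finitely generated metabelian group and $M=[G,G]$. Let $H$ be a subgroup, with image $B$ in $G/M$. Then $H$ lies outside the perfect kernel of $\Sub(G)$ if and only if the $\Z[B]$-module $M$ is minimax and $H\cap M$ satisfies the conditions of Theorem \ref{main}(\ref{m1}). Moreover $\CB(\Sub(G))<\omega^\omega$, and no smaller ordinal is a bound for all such $G$.
\end{cor}

Finally, we answer another question of \cite{Co19}, which concerns rings of any cardinality. Properties $(\mathsf{L}_2)$ and $(\mathsf{L}_{1+1})$ are recalled in \S\ref{s_noeth}. The forward implication below is \cite[Proposition 5.2]{Co19}.

\begin{thm}\label{scat}
Let $M$ be a module over a noetherian ring. Then $\Sub(M)$ is scattered if and only if $M$ is minimax and satisfies $(\mathsf{L}_2)$ and $(\mathsf{L}_{1+1})$.
\end{thm}

\medskip
{\bf Outline.} \S\ref{s_pre} contains preliminaries; the specialization relation introduced there extends the commensurable convergence of \cite{CGP}. The artinian case is treated in dual form in \S\ref{s_loc}, using the behaviour of multiplicities under adic perturbation, a theme that goes back to \cite{Ei,ST}. (For the related spaces of closed subgroups of profinite groups, see \cite{GS}.) Theorems \ref{main} and \ref{homeo} are proved in \S\ref{s_main} and \S\ref{s_homeo}. Singular branches, metabelian groups and general noetherian rings occupy \S\ref{s_sing}, \S\ref{s_met} and \S\ref{s_noeth}.

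\section{Preliminaries}\label{s_pre}

We use the following standard properties of $A$. It is noetherian and excellent. Its residue fields at maximal ideals are finite, so modules of finite length are finite. Every non-maximal prime lies in infinitely many maximal ideals. In a quotient domain of $A$, all maximal ideals have the same height.

\subsection{Commensurability and duality}
Write $N\lesssim N'$ if $N\cap N'$ has finite index in $N$. Write $N\sim N'$, and say that $N,N'$ are {\em commensurable}, if $N\lesssim N'\lesssim N$. Any two lattices are commensurable. If $N$ is minimax and $I$ is an ideal of finite index, then $N/IN$ is finite. It follows that commensurability classes in $\Sub(M)$ are countable.

Let $\Sigma$ be the support of $M/L$, a finite set of maximal ideals, so that $R=\prod_{\MM\in\Sigma}\widehat{A_\MM}$. Here Pontryagin duality is Matlis duality. For a submodule $U$ of $V$, let $M_U/L$ be its annihilator in $M/L$. We give $\Sub(V)$ the topology in which $U_k\to U$ if, for each $j$, we eventually have $U_k+J^jV=U+J^jV$. The annihilators of the $J^jV$ are finite and exhaust $M/L$. Hence $U\mapsto M_U/L$ is an order-reversing homeomorphism $\Sub(V)\to\Sub(M/L)$.

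A finitely generated $R$-module is finite if and only if its support contains no branch. So $U\lesssim U'$ if and only if $U_\PP\subset U'_\PP$ for every branch $\PP$. Changing $L$ only changes $V$ by finite modules, and affects neither its localizations at branches nor the capacities. For submodules of $M$ we have
\begin{equation}\label{perp}
(N\cap N')^\perp\sim N^\perp+N'^\perp,
\end{equation}
because $((N+L)\cap(N'+L))/((N\cap N')+L)$ is both artinian and finitely generated.

If $X$ has finite colength in $V_\PP$, let $U[\PP,X]$ be the kernel of $V\to V_\PP/X$. Its localization is $X$ at $\PP$, and $V_\QQ$ at every other branch $\QQ$.

\subsection{Saturation and reduced length}\label{s_sat}
The module $\sat N/N$ is the largest artinian submodule of $M/N$. We have $\sat N=\sat{N\cap L}$, $\sat N\cap L\sim N\cap L$, and $\sat{N\cap N'}=\sat N\cap\sat{N'}$. Moreover
\begin{equation}\label{almost}
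N\lesssim N'\iff N\subset\sat{N'}\text{ and }N'^\perp\lesssim N^\perp.
\end{equation}
Indeed, the two conditions say that $N/(N\cap N')$ is artinian and finitely generated, respectively. If $N\subset N'\subset\sat N$, the surjection $N'/N\to(N'+L)/(N+L)$ has finite kernel. So the dual of $N'/N$ has localizations $N^\perp_\PP/N'^\perp_\PP$.

The reduced length of a finitely generated module $Q$ is defined inductively by $\ell'(Q)=\sup(\ell'(Q/Q')+1)$, where $Q'$ ranges over infinite submodules. By \cite[\S3]{Co09}, it equals $\sum_{i\ge1}\omega^{i-1}\cdot\ell_i(Q)$, summed in decreasing order. Here $\ell_i(Q)$ is the sum, over primes $\mathfrak p$ of coheight $i$, of the lengths of the largest finite length submodules of the $Q_{\mathfrak p}$. In particular, $\ell'(Q)$ is a successor if and only if $Q$ has an associated prime of coheight $1$.

For a minimax module, we define $\ell'$ as the reduced length of any lattice. Then $\ell'(M/N)=\ell'(M/\sat N)$, and for saturated $S$,
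\begin{equation}\label{rec}
\ell'(M/S)=\sup\{\ell'(M/S')+1:\ S'\supsetneq S\text{ saturated}\}.
\end{equation}

\begin{lem}\label{fg}
If $S$ is saturated and $\ell'(M/S)$ is not a successor, then $M/S$ is finitely generated, that is, $S^\perp$ is finite.
\end{lem}
\begin{proof}
We can suppose $S=0$. Then the associated primes of $L$ have coheight $\ge2$, and $M/L$ embeds into $H^1_I(L)$, where $I=\bigcap_{\MM\in\Sigma}\MM$. By Grothendieck's finiteness theorem \cite[9.5.2]{BS}, $H^1_I(L)$ is finitely generated provided that $\operatorname{depth}L_{\mathfrak q}+\operatorname{ht}((I+\mathfrak q)/\mathfrak q)\ge2$ for every prime $\mathfrak q\not\supset I$. If $\mathfrak q$ is associated to $L$, the second term is $\ge2$. Otherwise both terms are $\ge1$.
\end{proof}

\begin{lem}\label{Sn}
The submodules $S_n$ of the introduction exist.
\end{lem}
\begin{proof}
By (\ref{perp}), the saturated submodules satisfying the condition are stable under finite intersections. One of them is $\sat{L_1}$, where $L_1$ is the largest submodule of $L$ of dimension $\le1$, because $\sat{L_1}^\perp$ is finite by Lemma \ref{fg}. Since $\dim L_1\le1$, chains of saturated submodules of $\sat{L_1}$ are finite.
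\end{proof}

\begin{lem}\label{resfin}
If $\sat 0$ is finite, then $M$ is residually finite and $\dim V\le1$. In particular, for any $M$ and $N$, we have $\dim\sat N^\perp\le1$.
\end{lem}
\begin{proof}
Finitely generated modules are residually finite, by Krull's intersection theorem. If $x\notin\sat0$, its annihilator lies in a non-maximal prime, hence in a maximal ideal $\MM\notin\Sigma$. Then $x$ is nonzero in $M_\MM=L_\MM$, and survives in a finite quotient of it.

The module $M/\sat0$ has finitely many associated primes, none of them maximal. Choose $a\in A$ outside all of them, annihilating $\sat0$ and belonging to every $\MM\in\Sigma$. Then $aM\cap\sat0=0$. The module $\{x:ax\in L\}$ is finitely generated, so $a$ has finite kernel on $M/L$. Dually, $V/aV$ is finite. Hence $\dim V\le1$ and $a$ has finite kernel on $V$, so that $M/(L+aM)$ is finite. Thus $\sat0$ embeds into the finitely generated module $M/aM$, and its nonzero elements also survive in finite quotients.

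For the last assertion, apply this to $M/\sat N$.
\end{proof}

\subsection{Specialization}
We write $N'\spe N$ if $N\subset\sat{N'}$ and $N'\cap\sat N\lesssim N$. This is a preorder, and it only depends on commensurability classes. By (\ref{perp}) and (\ref{almost}), the second condition can be checked one branch at a time:
\begin{equation}\label{local}
N^\perp_\PP\subset N'^\perp_\PP+\sat N^\perp_\PP\quad\text{for every branch }\PP.
\end{equation}
Note that $L\spe N\spe\sat0$ for every $N$.

\begin{lem}\label{approx}
If $N'\spe N$, then $N$ lies in the closure of the commensurability class of $N'$.
\end{lem}
\begin{proof}
Let $F_1\subset N$ and $F_2\subset M\smallsetminus N$ be finite. The largest artinian submodule of $(N+N')/N$ is $(N+(N'\cap\sat N))/N$, which is finite. By Lemma \ref{resfin}, some submodule $N_1$ of finite index in $N+N'$ contains $N$ and misses $F_2$. Then $(N'\cap N_1)+AF_1$ contains $F_1$ and misses $F_2$. It is commensurable to $N'$ because $F_1\subset\sat{N'}$.
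\end{proof}

\begin{lem}\label{near}
Fix $N$ and put $N_0=N\cap L$.
\begin{enumerate}
\item\label{n1} On the open set $\{N':N'\supset N_0\}$, we have $N\subset\sat{N'}$, and the map $N'\mapsto(N'\cap\sat N)^\perp$ is continuous.
\item\label{n2} $N$ is isolated in its commensurability class.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{n1}) Let $F$ be a set of representatives of the finite module $(\sat N\cap L)/N_0$. An element $x\in\sat N$ lies in $(N'\cap\sat N)+L$ if and only if $x+F$ meets $N'$, which is a clopen condition on $N'$.

(\ref{n2}) The artinian module $N/N_0$ has a least submodule of finite index. So every $N'\sim N$ close enough to $N$ contains $N$. If $N'/N$ also misses the finitely many nonzero elements of the socle of $M/N$, then $N'=N$.
\end{proof}

\section{Submodules over complete local rings}\label{s_loc}

This section only concerns $R$ and $V$. Everything decomposes along the local factors of $R$, so in the proofs we assume that $(R,\MM)$ is local.

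In $\Sub(V)$ and $\Sub(R)$, inclusion is a closed relation. Sums, and products of ideals with submodules, are continuous. So is intersection with a fixed submodule of finite index, since it is dual to adding a fixed finite submodule. Submodules of finite index are isolated, by Nakayama's lemma, and there are finitely many of each colength. Hence colength is continuous with values in $\mathbf N\cup\{\infty\}$.

\subsection{Limits of one-dimensional quotients}
For a finitely generated $R$-module $Q$ and $x\in\MM$, let $\lambda_x(Q)$ be the length of $Q/xQ$. By the above, $U\mapsto\lambda_x(V/U)$ is continuous. Call $Q$ {\em pure} if it has dimension $\le1$ and no nonzero finite submodule. If $\lambda_x(Q)<\infty$, the multiplicity is
\[e_x(Q)=\lim_j\frac{\lambda_{x^j}(Q)}{j}=\sum_\PP\operatorname{length}(Q_\PP)\,\lambda_x(R/\PP),\]
and $e_x(Q)=\lambda_x(Q)$ if and only if $Q$ is pure \cite[\S14]{Ma}.

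\begin{lem}\label{limit}
Suppose that $U_k\to U$, that every $V/U_k$ is pure, and that $\lambda_t(V/U)<\infty$ for some $t\in\MM$. Then $V/U$ is pure, and $e_t(V/U)=e_t(V/U_k)$ for large $k$. If each $V/U_k$ has exactly one associated prime, then so does $V/U$.
\end{lem}
\begin{proof}
The equalities $\lambda_{t^j}=j\lambda_t$ hold for the $V/U_k$ and pass to the limit. This proves the first assertion, and shows that $V/U\ne0$ if the $V/U_k$ are nonzero.

If $Q$ is pure with one associated prime $\PP$, the normalization of $R/\PP$ is a discrete valuation ring, finite over $R/\PP$, and $x\mapsto\lambda_x(Q)$ is a multiple of the valuation. So $\lambda_{x+y}\ge\min(\lambda_x,\lambda_y)$, and this too passes to the limit. Now the union of the associated primes of $V/U$ is $\{x\in\MM:\lambda_x(V/U)=\infty\}$. It is thus an ideal, and we conclude by prime avoidance.
\end{proof}

\subsection{Rigid branches}
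Rigidity of $\PP$ means that $V_\PP$ is cyclic and that $\PP$ is not a limit of other branches in the support.

\begin{lem}\label{minimal}
If the branch $\PP$ is minimal in the support of $V$, then no limit of other branches in the support is contained in $\PP$. In particular, uniserial branches are rigid.
\end{lem}
\begin{proof}
These branches, and hence their limits, contain the intersection of the other minimal primes of $V$. This intersection is not contained in $\PP$.
\end{proof}

\begin{lem}\label{regular}
Let $\mathfrak q\subsetneq\PP$ be primes such that $\PP$ is a branch and $(R/\mathfrak q)_\PP$ is regular. Then $\PP$ is a limit of other branches containing $\mathfrak q$.
\end{lem}
\begin{proof}
Enlarging $\mathfrak q$, we can suppose that $(R/\mathfrak q)_\PP$ is a discrete valuation ring. Replace $R$ by $R/\mathfrak q$. This domain is catenary, hence has dimension $2$. Choose $f\in\PP$ generating $\PP R_\PP$, and $t$ such that $(f,t)$ is $\MM$-primary.

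Let $R/I_k$ be the quotient of $R/(f+t^k)$ by its largest finite submodule. For any system of parameters $(g,t)$ of the domain $R$, the number $e_t(R/gR)$ is the multiplicity of the ideal $(g,t)$ \cite[Theorem 14.11]{Ma}. Since $(f+t^k,t)=(f,t)$, we get $e_t(R/I_k)=e_t(R/fR)$. In particular, the number of primary components $I_{k,i}$ of $I_k$ is bounded. Passing to a subsequence, we can suppose that it is constant, that $I_k\to I$ and $I_{k,i}\to I'_i$, and that the radicals $\PP_{k,i}$ of the $I_{k,i}$ converge.

We have $f\in I$, and $e_t(R/I)=e_t(R/fR)$ by Lemma \ref{limit}. So $I/fR$ is finite, whence $I\subset\PP$. As $\prod_iI'_i\subset I$, some $I'_i$ is contained in $\PP$. By Lemma \ref{limit} it is $\PP$-primary, and since it contains $f$, it equals $\PP$. The limit of the branches $\PP_{k,i}$ then contains $\PP$ and has infinite colength, so it is $\PP$. Finally, $\PP_{k,i}\ne\PP$ because $f+t^k\notin\PP$.
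\end{proof}

\begin{cor}\label{finite}
There are finitely many rigid branches. If $\PP$ is singular, then $\PP V_\PP$ is not cyclic.
\end{cor}
\begin{proof}
If there are infinitely many, take a prime $\mathfrak q$ in the support of $V$, maximal among those contained in infinitely many rigid branches. The regular locus of the complete local domain $R/\mathfrak q$ is open \cite[\S30]{Ma} and nonempty. So it contains all but finitely many of these branches, contradicting Lemma \ref{regular}.

If $V_\PP$ and $\PP V_\PP$ are cyclic, then $V_\PP$ is isomorphic to a quotient ring of $R_\PP$ with principal maximal ideal. If this ring is artinian, $\PP$ is uniserial. Otherwise it is a discrete valuation ring, and $\PP$ is not rigid by Lemma \ref{regular}.
\end{proof}

\subsection{The perfect kernel}
For $n\le c$, put $U_n=\bigcap_\PP U[\PP,\PP^{n_\PP}V_\PP]$. For every branch, the submodules of $V_\PP$ containing $\PP^{c_\PP}V_\PP$ are the $\PP^jV_\PP$ with $j\le c_\PP$, and every other submodule is contained in a maximal submodule of $\PP^{c_\PP}V_\PP$. (For uniserial $\PP$ there is no other submodule.) If $X$ is a maximal submodule of $\PP^{c_\PP}V_\PP$, we say that $U[\PP,X]$ is {\em critical at} $\PP$.

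Thus each $U$ either satisfies $U_c\lesssim U$ or is contained in a critical submodule, and not both. Those of the first kind form finitely many commensurability classes.

\begin{prop}\label{artin}
\begin{enumerate}
\item\label{a1} If $U_c\lesssim U$, then $U\lesssim U'$ for all $U'$ close to $U$.
\item\label{a2} The perfect kernel of $\Sub(V)$ is the set $\mathcal C$ of submodules contained in a critical submodule.
\end{enumerate}
\end{prop}
\begin{proof}
(\ref{a1}) Suppose that $Y_k\to U$ and $U\not\lesssim Y_k$ for all $k$. We pass to subsequences freely. Choose $t\in\MM$ with $\lambda_t(V/U)<\infty$. Then $\dim V/Y_k\le1$ for large $k$. Choose a branch $\PP_k$ with $U_{\PP_k}\not\subset(Y_k)_{\PP_k}$, and put $Y'_k=U[\PP_k,(Y_k)_{\PP_k}]$. So $U\not\subset Y'_k$, and $Y'_k$ converges to some $Y'\supset U$. By Lemma \ref{limit}, $V/Y'$ is pure with one associated prime $\PP$. Since $U_c\lesssim Y'$, the branch $\PP$ is rigid and $Y'=U[\PP,\PP^jV_\PP]$ with $1\le j\le c_\PP$.

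Suppose first that $\PP_k$ is constant. A fixed power of it annihilates all the $V/Y'_k$, hence $V/Y'$, so $\PP_k=\PP$. Comparing multiplicities, $(Y'_k)_\PP$ has colength $j$ for large $k$. As $V_\PP$ has only one submodule of colength $j$, we get $Y'_k=Y'\supset U$, a contradiction.

Suppose now that the $\PP_k$ are pairwise distinct, with limit $I$. Choose $Y''_k\supset Y'_k$ such that $V/Y''_k$ is torsion-free of rank one over $R/\PP_k$, with limit $Y''\supset Y'$. Again $V/Y''$ is pure with the single associated prime $\PP$. It is annihilated by $I$, so $I\subset\PP$. By Lemma \ref{minimal}, $\PP$ is not uniserial. Hence $c_\PP=1$ and $Y''=Y'=U[\PP,\PP V_\PP]$. For large $k$,
\[\lambda_t(R/\PP_k)=\lambda_t(V/Y''_k)=\lambda_t(V/Y'')=\lambda_t(R/\PP).\]
By Lemma \ref{limit}, $R/I$ is pure with the same multiplicity as its quotient $R/\PP$. So $I=\PP$, contradicting rigidity.

(\ref{a2}) By (\ref{a1}), the complement of $\mathcal C$ is open, and it is countable. It remains to show that no $U\in\mathcal C$ is isolated in $\mathcal C$. Let $Y\supset U$ be critical at $\PP$. If $Y/U$ is infinite, then $U$ is the limit of the $U+\MM^kY\ne U$. Otherwise, by the Artin--Rees lemma, $U=Y\cap F$ for some $F$ of finite index in $V$. It then suffices to find $Y_k\in\mathcal C$ converging to $Y$ and not commensurable to it, since $Y_k\cap F\to U$.

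Put $V'=U[\PP,\PP^{c_\PP}V_\PP]$ and choose $t\in\MM\smallsetminus\PP$. Then $Y$ is the kernel of a nonzero homomorphism $\phi:V'\to\operatorname{Frac}(R/\PP)$. If $V'_\PP$ is not cyclic, there is another such homomorphism $\psi$, not proportional to $\phi$, which we scale so that $\psi(V')\subset\phi(V')$. By Nakayama's lemma, $\phi+t^k\psi$ maps $V'$ onto $\phi(V')$. Its kernel $Y_k$ therefore satisfies $Y_k+\MM^kV'=Y+\MM^kV'$, and the $Y_k$ are as required.

If $V'_\PP$ is cyclic, then $c_\PP=0$ by Corollary \ref{finite}. So $\PP$ is a limit of other branches $\PP_k$ in the support, which by the same corollary we can take non-rigid. Let $Y_k$ be critical at $\PP_k$, and let $Y'$ be the limit of a subsequence. Then $\PP V\subset Y'$ and $\lambda_t(V/Y')=\lim\lambda_t(R/\PP_k)=\lambda_t(R/\PP)$. By Lemma \ref{limit}, $V/Y'$ is torsion-free of rank one over $R/\PP$. As $V_\PP$ is cyclic, $Y'=Y$.
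\end{proof}

\section{Proof of Theorem \ref{main}}\label{s_main}

Write $\KK$ for the perfect kernel of $\Sub(M)$. Say that $N$ satisfies $(*)$ if it satisfies $(*_\PP)$ for every non-uniserial $\PP$. This implies $U_c\lesssim N^\perp$.

\begin{lem}\label{star}
A submodule $N$ fails $(*)$ if and only if $M_U\spe N$ for some critical $U$. In particular, if $N$ satisfies $(*)$ and $N'\spe N$, then so does $N'$.
\end{lem}
\begin{proof}
Fix a non-uniserial $\PP$, and put $Y=N^\perp_\PP$, $Z=\sat N^\perp_\PP\subset Y$ and $C=\PP^{c_\PP}V_\PP$. Condition $(*_\PP)$ says that $C\subset Y$ and $Z\subset\PP Y$. By (\ref{local}), we have to show that it fails if and only if $Y\subset X+Z$ for some $X$ not containing $C$.

If $(*_\PP)$ holds and $Y\subset X+Z$, then $Y=(X\cap Y)+Z$, so $X\supset Y\supset C$ by Nakayama's lemma. Suppose that it fails. If $C\not\subset Y$, take $X=Y$. If $Y=C$, take for $X$ a maximal submodule of $Y$ not containing $Z$. In the remaining case, $\PP$ is singular, $Y=V_\PP$ is cyclic and $Z\not\subset\PP Y$. Then $Z=Y$, and we take $X=0$.
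\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(\ref{m1})]
Suppose that $N$ satisfies $(*)$. By Lemma \ref{near}(\ref{n1}) and Proposition \ref{artin}(\ref{a1}), every $N'$ close to $N$ satisfies $N'\spe N$, hence $(*)$. By (\ref{almost}), the commensurability class of $N'$ is determined by $N'\cap L$ and the class of $N'^\perp$. So only countably many submodules satisfy $(*)$, and $N\notin\KK$.

Otherwise $M_U\spe N$ for some critical $U$. By Lemma \ref{approx}, $N$ is a limit of submodules $N'\sim M_U$. Each of them contains a lattice $L'$, and lies in the perfect kernel of $\Sub(M/L')\subset\Sub(M)$ by Proposition \ref{artin}(\ref{a2}). So $N\in\KK$.
\end{proof}

By (\ref{local}), $M_{U_n}\spe N$ if and only if $n\le m(N)$. Hence $N'\spe N$ implies $m(N')\le m(N)$. For $n\le c$ and saturated $S$, define
\[N(n,S)=M_{U_n}\cap S.\]
This submodule has saturation $S$, and $N(n,S)^\perp_\PP=\PP^{n_\PP}V_\PP+S^\perp_\PP$ by (\ref{perp}). So $m(N(n,S))\ge n$. If $n\le m(N)$ and $S\supset N$, then $N(n,S)\spe N$.

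\begin{proof}[Proof of Theorem \ref{main}(\ref{m2})]
For $N\notin\KK$, put $r(N)=\ell'(M/N)+|m(N)|$. This only depends on the commensurability class of $N$. For every branch we have
\begin{equation}\label{determ}
N^\perp_\PP=\PP^{m_\PP(N)}V_\PP+\sat N^\perp_\PP,
\end{equation}
by $(*_\PP)$ if $\PP$ is not uniserial, and because submodules form a chain if it is. So $\sat N$ and $m(N)$ determine the class of $N$. By (\ref{rec}), it follows that $r(N')<r(N)$ whenever $N'\spe N$ and $N'\not\sim N$. This applies to all $N'\ne N$ close to $N$, by the previous proof and Lemma \ref{near}(\ref{n2}). By induction, $\rk(N)\le r(N)$.

For the reverse inequality, by Lemma \ref{approx} and induction, it suffices to find, for each $\beta<r(N)$, some $N'\spe N$ with $N'\not\sim N$ and $r(N')\ge\beta$. For saturated $S\supsetneq\sat N$, the submodule $N'=N(m(N),S)$ satisfies $r(N')\ge\ell'(M/S)+|m(N)|$. By (\ref{rec}), this is enough if $\ell'(M/N)$ is a successor or if $m(N)=0$. Otherwise $\sat N^\perp$ is finite, by Lemma \ref{fg}. Obtain $n$ by lowering one nonzero entry of $m(N)$ by $1$. Then $N'=N(n,\sat N)$ has $m(N')=n$, so $r(N')+1=r(N)$.
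\end{proof}

\begin{lem}\label{scatnear}
For any $N$, every $N'\notin\KK$ close enough to $N$ satisfies $N'\spe N$.
\end{lem}
\begin{proof}
Put $N_0=N\cap L$. For $N'\notin\KK$ containing $N_0$, we have $U_c\lesssim(N'\cap\sat N)^\perp$. So the submodules $(N'\cap\sat N)/N_0$ of the artinian module $\sat N/N_0$ fall into finitely many commensurability classes. Each class has a least element $D/N_0$. If $D\not\subset N$, then $D\not\subset N'$ for $N'$ close to $N$. So for $N'$ close to $N$, we have $N'\cap\sat N\sim D$ for some $D\subset N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(\ref{m3})]
Lattices have rank $0$ and are dense by Lemma \ref{approx}, so $\rho$ is defined. By Lemmas \ref{approx} and \ref{scatnear},
\begin{equation}\label{rho}
\rho(N)=\sup\{\rk(N'):\ N'\notin\KK,\ N'\spe N\}.
\end{equation}
Given $n\le m(N)$, let $S$ be the saturation of $N+S_n$. Then $N(n,S)\spe N$. This submodule satisfies $(*)$, with $j=n_\PP$ at $\PP$, and has rank $\ge\ell'(M/S)+|n|$. Conversely, let $N'\notin\KK$ with $N'\spe N$, and put $n=m(N')\le m(N)$. By $(*)$, $\sat{N'}$ contains $S_n$, and it also contains $N$. So $\rk(N')\le\ell'(M/(N+S_n))+|n|$.

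This proves the formula, and shows that the supremum in (\ref{rho}) is attained. Since $N\spe\sat0$ for all $N$, the largest rank is $\rho(\sat0)$. It equals $\alpha$ because $m(\sat0)=c$. The bound on $\alpha$ follows from the formula for $\ell'$.
\end{proof}

\section{The homeomorphism type}\label{s_homeo}

The following lemma is a standard back-and-forth argument; compare \cite{Pi,Ap}.

\begin{lem}\label{baf}
Let $X$ be a compact, metrizable, totally disconnected space in which isolated points are dense. Suppose that the maximum $\alpha$ of $\rho$ is attained on $\KK(X)$. Suppose also that each $x\in\KK(X)$ is, for each $\beta\le\rho(x)$, an accumulation point both of $\{y\notin\KK(X):\rk(y)=\beta\}$ and of $\{y\in\KK(X):\rho(y)=\beta\}$. Then $X$ is homeomorphic to $D_\alpha\times W$.
\end{lem}
\begin{proof}
The space $D_\alpha\times W$ satisfies the hypotheses, so we compare two such spaces $X,X'$. The type of a point $x$ is $(\rho(x),\varepsilon)$, where $\varepsilon=1$ on the perfect kernel and $\varepsilon=0$ elsewhere. Types are ordered coordinatewise. Say that a clopen set has type $\tau=(\beta,\varepsilon)$ if all its points have type $\le\tau$ and some point has type $\tau$, this point being unique if $\varepsilon=0$. Such a set contains infinitely many points of each type $<\tau$, and of type $\tau$ if $\varepsilon=1$. Small clopen neighbourhoods of a point have the type of that point. Both $X$ and $X'$ have type $(\alpha,1)$.

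Let $Y\subset X$ and $Y'\subset X'$ have the same type $\tau$. Cover $Y$ by small clopen neighbourhoods of finitely many distinct points $y_i$, and shrink them to a clopen partition $(Y_i)$ with $y_i\in Y_i$. Each $Y_i$ has a type, and we can suppose that $Y_1$ has type $\tau$. Choose distinct points $y'_i\in Y'$ with the types of the $Y_i$. For $i\ge2$, take small disjoint clopen neighbourhoods $Y'_i$ of $y'_i$ missing $y'_1$, and let $Y'_1$ be the rest of $Y'$. Then $Y'_i$ and $Y_i$ have the same type for all $i$.

Iterating, with the roles of $X$ and $X'$ alternating, we obtain matched nested partitions whose meshes tend to $0$. They define a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homeo}]
If every branch in the support is uniserial, then $\KK$ is empty. The points of rank $\alpha$ are the submodules commensurable to $\sat0$, that is, of finite index in $\sat0$. A countable compact metrizable space is determined by its maximal rank and the number of points of this rank \cite{MS}, whence the first assertion.

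Otherwise there is a critical submodule, so $\sat0\in\KK$, and $\rho(\sat0)=\alpha$. We check the last hypothesis of Lemma \ref{baf}. Let $N\in\KK$ and $\beta\le\rho(N)$. Since the supremum in (\ref{rho}) is attained, $N$ is a limit of points of rank $\rho(N)$, hence of points of rank $\beta$. By Lemma \ref{scatnear}, we can pick one of them, $N'$, with $N'\spe N$.

By Lemma \ref{star}, $M_U\spe N$ for some $U=U[\PP,X]$ critical at $\PP$. There is no singular branch, so $c_\PP=0$ and $X$ is maximal in $V_\PP$. Put $S=\sat{N'}$ and
\[N''=M_{U_{m(N')}\cap U}\cap S.\]
This submodule has saturation $S$. We have $N''^\perp_\QQ=N'^\perp_\QQ$ for $\QQ\ne\PP$, by (\ref{determ}), and $N''^\perp_\PP=X$, since $S^\perp_\PP\subset\PP V_\PP\subset X$. Therefore $N'\lesssim N''\spe N$ and $m(N'')=m(N')$. By Theorem \ref{main}(\ref{m3}), $\rho(N'')=\rho(N')=\beta$. In view of Lemma \ref{approx}, it remains to show that every $N_1\sim N''$ is an accumulation point of $\KK\cap\rho^{-1}(\beta)$.

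Put $N_2=N_1\cap N'$, which is commensurable to $N'$, and consider the artinian module $T=S/N_2$. Its dual has the same localizations at branches as $N'^\perp/S^\perp$. We claim that $\PP$ is not rigid for $T$. If $V_\PP$ is not cyclic, neither is $V_\PP/S^\perp_\PP$. Otherwise $\PP$ is a limit of other branches in the support of $V$. All but finitely many of them are in the support of $N'^\perp/S^\perp$, because $V/N'^\perp$ and $S^\perp$ have dimension $\le1$ (Lemma \ref{resfin}). This proves the claim.

The annihilator of $N_1/N_2$ localizes at $\PP$ to the proper submodule $X/S^\perp_\PP$. So $N_1/N_2$ lies in the perfect kernel of $\Sub(T)$. Thus $N_1$ is a limit of other points $N_3\in\KK$ with $N_2\subset N_3\subset S$. They satisfy $N'\spe N_3$, so $\rho(N_3)\ge\beta$, and equality holds near $N_1$ by the definition of $\rho$.

Finally, suppose that $A$ is normal of dimension $\le2$ or reduced of dimension $\le1$. By excellence, so are its completed local rings. Each $R_\PP$ is then a field or a discrete valuation ring, and Corollary \ref{finite} excludes singular branches.
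\end{proof}

\section{Singular branches and rational points}\label{s_sing}

\begin{proof}[Proof of Proposition \ref{cone}]
Here $L=0$, $R=\Z_p[\![x,y]\!]$, $V=R/(x^2-dy^2)$ and $\alpha=|c|$. Put $\PP=(x,y)$. At any other branch $\QQ$ in the support, one of the partial derivatives $2x$, $-2dy$ is invertible. So $V_\QQ$ is a discrete valuation ring, and $\QQ$ is not rigid by Lemma \ref{regular}.

If $d=\delta^2$ in $\Z_p$, the branches $(x-\delta p^k,y-p^k)$ tend to $\PP$, so $\alpha=0$. Suppose that $d$ is not a square, and let $\PP'$ be a branch in the support close to $\PP$. Then $\lambda_p(R/\PP')=1$, so $R/\PP'=\Z_p$. The images of $x,y$ form a zero of $x^2-dy^2$, so they vanish and $\PP'=\PP$. Thus $\PP$ is rigid. It is singular since $V_\PP$ has infinite length, and $\alpha=1$.
\end{proof}

To prove Theorem \ref{h10}, we first translate equations into an incidence problem.

\begin{lem}\label{planes}
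From a finite system of polynomial equations over $\mathbf k$, one can construct subspaces $B_1,\dots,B_s$ of some $E=\mathbf k^r$, each of dimension $\ge s+3$, such that the system has a solution if and only if some plane $F\subset E$ satisfies $\dim(F\cap B_i)=1$ for all $i$.
\end{lem}
\begin{proof}
Adding unknowns, we can suppose that each equation is affine or of the form $y_ay_b=y_e$. Homogenized with a new unknown $y_0$, the affine equations define a vector space $H$. For linear maps $\phi,\psi$ on $H$ with the same target, put $B(\phi,\psi)=\{(v,w)\in H\oplus H:\phi(v)=\psi(w)\}$. Let $B_1^0,\dots,B_s^0$ be the following list:
\begin{itemize}
\item three copies of $H\oplus0$, three copies of $0\oplus H$, and the diagonal;
\item $B(y_0,y_0)$;
\item $B((y_0,y_a),(y_b,y_e))$ for each equation $y_ay_b=y_e$.
\end{itemize}
Put $E=H\oplus H\oplus E_1\oplus\dots\oplus E_s$ with $\dim E_i=s+3$, and $B_i=B_i^0\oplus E_i$.

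Let $F$ be a plane meeting each $B_i$ in a line. Vectors of three different $B_i$ with nonzero $E_i$-components are linearly independent. So $F$ meets $H\oplus0$ and $0\oplus H$ nontrivially, and hence lies in $H\oplus H$. As it meets the diagonal, $F=\mathbf kv\oplus\mathbf kv$ for some $v\in H\smallsetminus\{0\}$. A plane of this form meets the first seven subspaces in lines. It meets $B(\phi,\psi)$ in a line if and only if the pair $(\phi(v),\psi(v))$ has rank one. So the remaining conditions say that $y_0\ne0$ and $y_ay_b=y_0y_e$ at $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{h10}]
Take $E$ and the $B_i$ from Lemma \ref{planes}. Let $\OO$ be $\Z$ or $\mathbf F_p[u]$, with fraction field $\mathbf k$. Choose pairwise non-associate primes $\pi_1,\dots,\pi_s$ of $\OO$, and let $\mathbf k_i$ be the completion of $\mathbf k$ at $\pi_i$. Put $L=\OO^r$ and $C_i=\OO[1/\pi_i]/\OO$, and choose a basis $(b_{ij})_j$ of each $B_i\cap L$. Define
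\[E'=L+\sum_{i,j}\OO[1/\pi_i]\,b_{ij},\qquad M=E'\oplus C_1\oplus\dots\oplus C_s,\]
so that $E'/L=\bigoplus_{i,j}C_ib_{ij}$. Let $A$ be the quotient of $\OO[(x_{ij})]$ by the square of the ideal generated by the $x_{ij}$. We let $x_{ij}$ annihilate $\bigoplus C_i$ and send $e\in E'$ to the $(i,j)$-coordinate of $e+L$, placed in the summand $C_i$ of $M$. Then $M$ is a minimax $A$-module with lattice $L$.

There is one branch $\PP_i$ for each $i$. The module $V_{\PP_i}$ is cyclic, and its radical is the dual of $B_i\otimes\mathbf k_i$, which is annihilated by $\PP_i$. So $\PP_i$ is singular, by Lemma \ref{minimal}.

The saturated submodules are the $S(F)=(F\cap E')\oplus\bigoplus C_i$, for subspaces $F\subset E$, and $\ell'(M/S(F))=r-\dim F$. Since $(F\cap(L+B_i))/(F\cap B_i)$ is finitely generated over $\OO$, the localization $S(F)^\perp_{\PP_i}$ is the orthogonal of $F\cap B_i$ in the radical of $V_{\PP_i}$. Hence $S_n=S(\sum_{n_{\PP_i}=1}B_i)$.

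In the formula for $\rho$, every term with $n\ne0$ is therefore at most $r-(s+3)+s=r-3$. Thus $\alpha=r$, and $\rho(N)=r-2$ if and only if $\sat N=S(F)$ for a plane $F$. A plane contains no $B_i$. So by Theorem \ref{main}(\ref{m1}), such an $N$ lies in $\KK$ if and only if $V/N^\perp$ is infinite, that is, if and only if $N$ is not finitely generated.

Let $Z=\KK\cap\rho^{-1}(r-2)$, and let $N\in Z$ with $\sat N=S(F)$. Every plane occurs, since $S(F)\in Z$. The members of $Z$ containing $N\cap L$ form an open subset of $Z$. It is identified with the set of infinite submodules of the artinian module $T=S(F)/(N\cap L)$, that is, with the derived set of $\Sub(T)$.

At $\PP_i$, the dual of $T$ is cyclic, with semisimple radical of length $\dim(F\cap B_i)$. The capacity of $\PP_i$ for $T$ is thus $2$ if this dimension is $1$, and is $1$ otherwise. By Theorem \ref{main}, the maximal rank in $\Sub(T)$ is the sum of the capacities, so this sum is the value of $\CB$ on the derived set. Therefore
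\[\nu(\Sub(M))=\CB(Z)=s+\max_{\dim F=2}\#\{i:\dim(F\cap B_i)=1\}.\]
We conclude by Lemma \ref{planes}.
\end{proof}

\section{Metabelian groups}\label{s_met}

\begin{proof}[Proof of Corollary \ref{metab}]
Choose a finitely generated subgroup $H_0\subset H$ with image $B$. As $B$ is finitely presented, $H_0\cap M$ is a finitely generated $\Z[B]$-module. Hence the submodules containing it form an open subset of $X_B=\Sub_{\Z[B]}(M)$. The map $N\mapsto H_0N$ embeds this subset continuously into $\Sub(G)$, and sends $H\cap M$ to $H$. So $H\cap M\in\KK(X_B)$ implies $H\in\KK(\Sub(G))$.

Conversely, $H'\mapsto H'\cap M$ is a continuous map from the open set $\{H':H'\supset H_0\}$ to $X_B$. Its fibres are countable, since $H'$ is generated by $H'\cap M$ and finitely many elements. So if $H\cap M$ has a countable neighbourhood, then so does $H$. The first assertion now follows from Theorem \ref{main}, recalling that $X_B$ is perfect if $M$ is not minimax.

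Let $d$ be the rank of $Q=G/M$. All ranks in all the $X_B$ are $<\omega^{d+1}$, by Theorem \ref{main}. Let $\ell(Q/B)<\omega^2$ be the ordinal length of the $\Z$-module $Q/B$, which decreases strictly when $B$ increases \cite[\S2]{Co09}. For $H$ outside the perfect kernel, put
\[g(H)=\omega^{d+1}\cdot\ell(Q/B)+\rk_{X_B}(H\cap M).\]
Let $H'\ne H$ be close to $H$. Either its image in $Q$ is larger than $B$, or $H'=H_0(H'\cap M)$ with $H'\cap M$ close to $H\cap M$ and distinct from it. In both cases $g(H')<g(H)$. So $\rk(H)\le g(H)<\omega^{d+3}$.

Finally, in $\Z\wr\Z^d$, the subgroups containing $\Z^d$ form an open subset homeomorphic to the space of ideals of $\Z[\Z^d]$. So the subgroup $\Z^d$ has rank $\ell'(\Z[\Z^d])=\omega^d$.
\end{proof}

\section{Arbitrary noetherian rings}\label{s_noeth}

Now $A$ is any noetherian ring. We replace ``finite'' by ``of finite length'' in the definition of commensurability, and $V$ is the Matlis dual of $M/L$. For minimax $M$, Property $(\mathsf L_2)$ amounts to $\dim V\le1$, and $(\mathsf L_{1+1})$ then says that no $(R/\PP)^2$, with $\PP$ a branch, is a subquotient of $V$ \cite[\S5]{Co19}. Together they say that the support contains finitely many branches, all uniserial. They pass to subquotients of $M$.

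\begin{lem}\label{bounded}
Let $M$ be artinian with these two properties. Then the submodules of finite length in some neighbourhood of $0$ have bounded length.
\end{lem}
\begin{proof}
We can suppose that $(R,\MM)$ is local, that $L=0$, and that $M$ has infinite length. For each branch $\PP$ in the support, put $Y_\PP=U[\PP,\PP V_\PP]$ (here the subscript is only a label), and choose a nonzero $x_\PP$ in the socle of $M_{Y_\PP}$. Let $N$ contain none of the $x_\PP$, and put $U=N^\perp$. The constants below do not depend on $N$.

The module $Q=V/Y_\PP$ is a fractional ideal of $R/\PP$, and the image of $U$ in it is not contained in $\MM Q$. The normalization of $R/\PP$ is a discrete valuation ring, finite over $R/\PP$. So elements of $Q\smallsetminus\MM Q$ have bounded valuation and generate submodules of bounded colength. Hence $\MM^aV\subset U+Y_\PP$ for some constant $a$.

Let $\mathfrak n$ be the product of the branches in the support, and $\mathfrak a_\PP$ the product of those other than $\PP$. Localizing at branches, we see that $\mathfrak a_\PP Y_\PP\lesssim\mathfrak nV$ and $V\lesssim\sum\mathfrak a_\PP V$. So $\MM^bV\subset U+\mathfrak nV$ for some constant $b$. Iterating, $\MM^{jb}V\subset U+\mathfrak n^jV$ for all $j$. Since $\mathfrak n^jV$ has finite length for large $j$, the length of $V/U$ is bounded.
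\end{proof}

\begin{proof}[Proof of Theorem \ref{scat}]
Suppose that $M$ is minimax with $(\mathsf L_2)$ and $(\mathsf L_{1+1})$, and let $Y\subset\Sub(M)$ be nonempty. To find an isolated point of $Y$, we may replace $Y$ by a nonempty open subset of it.

Choose $N\in Y$ with $N\cap L$ maximal, and keep only the members containing $N\cap L$. They all lie between $N\cap L$ and the preimage of the largest artinian submodule of $M/(N\cap L)$. So we can suppose that $M$ is artinian.

There are then finitely many commensurability classes, each with a least element. Among the least elements of the classes meeting $Y$, choose a minimal one, $D$. The members of $Y$ commensurable to $D$ are those containing none of the other least elements, so they form an open subset of $Y$. Fix such a member $N$. Among them, those containing $N$ again form an open subset, because $N/D$ is finitely generated.

Passing to $M/N$, we can suppose that $0\in Y$ and that all members of $Y$ have finite length. By Lemma \ref{bounded}, we can suppose that these lengths are bounded. A member of maximal length is finitely generated and contained in no other member, so it is isolated in $Y$.
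\end{proof}

\end{document}
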